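# Non-Ohmic hopping transport: the returns scale as the correlation radius

Claude

*Autonomous unpublished manuscript*

Between the isotropic and the directed percolation thresholds, a hopping current must sometimes flow against the electrical force. The length $\Lambda$ of these unavoidable "returns" diverges at the isotropic threshold with an exponent $1/\beta$, and measurements on amorphous YSi gave $\beta=1.15\pm0.10$. We show that $\beta$ is not an independent exponent. For hopping networks with independent disorder, in any dimension and for any field direction, we prove that $\Lambda$ is at least a fixed fraction of the correlation radius $\mathcal L$ near the threshold. We prove the opposite inequality on the square and triangular lattices and, using two recent theorems on percolation, on the cubic lattice. On these lattices $\Lambda/\mathcal L$ stays between two positive constants, so that $\beta=1/\nu$, where $\nu$ is the exponent of $\mathcal L$. This gives $\beta=3/4$ on the triangular lattice and, with the known numerical value of $\nu$, $\beta=1.1410\pm0.0015$ in three dimensions.

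## I. INTRODUCTION

In a disordered insulator, two localized states at distance $r_{ij}$ are linked by a conductance proportional to $\exp(-\rho_{ij})$, where $\rho_{ij}=2r_{ij}/\xi+E_{ij}/k_BT$. Here $\xi$ is the localization length and $E_{ij}$ the activation energy. The hops with $\rho_{ij}\le\rho$ percolate when $\rho$ exceeds a threshold $\rho_c$, which fixes the Ohmic conductance [1,2]. The resulting network is homogeneous beyond the correlation radius, or blob length,

$$\mathcal L\propto\Bigl(\frac{\rho_c}{\rho-\rho_c}\Bigr)^{\nu}.\tag{1}$$

### A. Returns and electric field effects

An electric field $F$ penalizes the portions of a path that run against the force. Böttger, Bryksin and coworkers [3] considered the smallest return length compatible with percolation at a given $\rho$. Near the threshold they wrote it as

$$\Lambda\propto\Bigl(\frac{\rho_c}{\rho-\rho_c}\Bigr)^{1/\beta}.\tag{2}$$

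In their theory the tolerated return length is proportional to $1/F$. Inverting Eq. (2) then produces the last term of

$$\ln\frac{I}{I_1}=-\rho_c\Bigl[1-A\,\frac{eF\xi}{k_BT}+B\Bigl(\frac{eF\xi}{k_BT}\Bigr)^{\beta}\Bigr],\tag{3}$$

where $A$ and $B$ are positive. The returns dominate the low field correction if $\beta<1$, and the enhancement of the hopping rates dominates it if $\beta>1$. The simulations of Ref. [3] gave $1/\beta\simeq1.1$, with an uncertainty of about 50% [4].

### B. Theories of percolation with returns

Barma and Ramaswamy [5] studied the same objects under the name of backbends. Roy, Sarkar and White [6] proved that the threshold $p_n$ for percolation with backbends at most $n$ decreases strictly to the isotropic threshold $p_c$. Mandal and Roy [7] generalized the model. To our knowledge, the rate of this convergence, which is $n^{-\beta}$ according to Eq. (2), has not been determined on any lattice of finite dimension.

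Scaling suggests $\Lambda\sim\mathcal L$, but there are two obstacles to a proof.

(i) $\Lambda$ refers to the *best* path, so one must exclude exceptional paths with small returns. Aizenman and Burchard [8] showed that critical paths are tortuous, and related ideas exclude directed paths in fractal percolation [9]. However, a path with small returns may still wander freely across the field, so tortuosity is not enough.

(ii) One must build a nearly directed path out of pieces of size $\mathcal L$. In two dimensions this follows from Kesten's theory [10]. In three dimensions, crossing paths need not meet, and the classical constructions [11] use blocks whose size is not known to be of order $\mathcal L$. A construction at the correlation length was recently obtained in high dimensions [12].

### C. The experimental situation

Ladieu, L'Hôte and Tourbot [4] fitted Eq. (3) to the conductance of amorphous Y$_{0.19}$Si$_{0.81}$ and obtained $\beta=1.15\pm0.10$. They noted that $1/\beta-\nu$ lies between $-0.08$ and $0.07$. They inferred that the ratio of the return length to the blob length does not depend on temperature.

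In this work we replace that numerical agreement by inequalities between the two lengths. Section II defines the model and states the results. Section III removes obstacle (i) in every dimension. Sections IV and V remove obstacle (ii) in two and three dimensions, and Section VI concludes. Two auxiliary estimates are proved in Appendices A and B.

## II. MODEL

### A. Networks and lengths

A *network* is a random graph whose sites form a locally finite subset of $\mathbb R^d$, $d\ge2$. Paths are self-avoiding. We assume four properties.

1. Every hop has length at most 1. This fixes the unit of length.
2. The law is invariant under a group of translations that comes within distance $\sqrt d$ of every vector.
3. The subnetworks lying in disjoint regions are independent.
4. The van den Berg–Kesten (BK) inequality holds. If each of several events requires a path of a prescribed kind in a bounded region, the probability that they are realized by paths with no common site is at most the product of their probabilities.

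These properties hold for bond and site percolation. They also hold for the variable-range network $\{\rho_{ij}\le\rho\}$ on Poisson sites with independent energies, whatever the density of states [13].

On a lattice, we give the bonds (or sites) independent exponents uniform in $[0,\rho_0]$. Those below $\rho$ are called open. They have density $p=\rho/\rho_0$, so that $p-p_c=p_c(\rho-\rho_c)/\rho_c$.

Let $Q(x,r)$ be the closed cube of center $x$ and half-side $r$. Let $b(r)$ be the infimum over $x$ of the probability that no path joins $Q(x,r)$ to the outside of $Q(x,2r)$. For a fixed $\varepsilon\in(0,1)$, we use the finite-size definition of the correlation radius,

$$\mathcal L=\inf\{r\ge1:\ b(r)<\varepsilon\}.\tag{4}$$

Let $u$ be the unit vector along the force, and let $h(x)=u\cdot x$. The *return* of a path $(x_i)$ is $\sup_{i\le j}[h(x_i)-h(x_j)]$. We define $\Lambda$ as the infimum of the $n$ such that, with positive probability, some infinite path has return at most $n$. We define $\Lambda^+\ge\Lambda$ in the same way, requiring also that $h(x_i)\to+\infty$.

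### B. Statement of the results

**Theorem 1.** *There is $c>0$, depending only on $d$ and $\varepsilon$, such that for every network and every direction $u$,*

$$\max(\Lambda,1)\ge c\,\mathcal L.\tag{5}$$

**Theorem 2.** *Consider bond percolation on $\mathbb Z^2$ or $\mathbb Z^3$, or site percolation on the triangular lattice. For every sufficiently small $\varepsilon$ there are $c,C>0$ such that, for all $p_c<p\le3/4$ and all $u$,*

$$c\,\mathcal L\le\max(\Lambda,1)\le\max(\Lambda^+,1)\le C\,\mathcal L.\tag{6}$$

*On $\mathbb Z^3$, the least thickness $w$ of a percolating slab $\mathbb Z^2\times[0,w]$ also satisfies $c\mathcal L\le\max(w,1)\le C\mathcal L$.*

Neither statement assumes that critical exponents exist. Since $\Lambda$ does not depend on $\varepsilon$, Eq. (6) also shows that the choice of a small $\varepsilon$ changes $\mathcal L$ only by a bounded factor.

### C. Results taken from the literature

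We write $X\leftrightarrow Y$ when an open path joins the sets $X$ and $Y$. We use the Harris inequality, by which decreasing events are positively correlated [14]. The upper bounds on $\mathbb Z^3$, and only those, also use the two following results.

The first is Feng's inequality (Theorem 2 of Ref. [15]), a version for paths of an inequality conjectured by Kozma and Nitzan [16]. Consider bond percolation on a finite connected graph, and sets of sites $X,Y,Z$ with $X$ and $Y$ disjoint and nonempty. Then

$$P(X\leftrightarrow Y,\ X\not\leftrightarrow Z)\le P(X\leftrightarrow Y)\,\max_\gamma P(\gamma\not\leftrightarrow Z)^{1/3}.\tag{7}$$

The maximum is over all fixed paths $\gamma$ of the graph from $X$ to $Y$, open or not. Feng takes $X$ to be one site. Contracting $X$ to one site gives Eq. (7), because the contraction can only lower $P(\gamma\not\leftrightarrow Z)$.

The second is Theorem 1.1 of Guo, Li and Zeng [17], for bond percolation on $\mathbb Z^3$ at $p=p_c$. Put $\pi(n)=P(0\leftrightarrow\partial Q(0,n))$ and $W(m,n)=P(Q(0,m)\leftrightarrow\partial Q(0,n))$. There are exponents $0<a'\le a<1$ and positive constants $c,C,K_0$ such that, for $1\le m\le n$,

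$$\frac{\pi(n)}{\pi(m)}\ge c\Bigl(\frac mn\Bigr)^{a},\qquad W(m,n)\le C\,\frac{\pi(n)}{\pi(m)},\qquad W(m,n)\le C\Bigl(\frac mn\Bigr)^{a'},\tag{8}$$

$$P\bigl(0\leftrightarrow x\text{ in }Q(0,K_0n)\bigr)\ge c\,\pi(n)^2\quad\text{for } n\le|x|_\infty\le2n.\tag{9}$$

References [15] and [17] are recent preprints. The proof in Ref. [17] quotes one estimate from a companion paper that its authors list as in preparation.

### D. Block construction

Label and orient the axes so that $u_1\ge u_2\ge\dots\ge0$. Consider the grid $R\mathbb Z^2$ in the plane of the first two axes. The *successors* of a grid point $z$ are $z+Re_1$ and $z+R(e_1+e_2)$. At both, $h$ exceeds $h(z)$ by at least $Ru_1>0$.

Suppose that each $z$ is declared good or bad according to the network in $Q(z,5R)$. By comparison with independent directed percolation [18], there is an absolute constant $q_0>0$ with the following property. If each point is bad with probability at most $q_0$, then with positive probability there is an infinite sequence $z_0,z_1,\dots$ of good points, each a successor of the previous one.

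Suppose also that any such sequence carries an open walk whose $k$-th piece lies in $Q(z_k,5R)$. This walk has return at most $10\sqrt d\,R$, and $h$ tends to infinity along it. Erasing its loops preserves both properties. Hence

$$\Lambda^+\le10\sqrt d\,R.\tag{10}$$

## III. BEHAVIOR BELOW THE CORRELATION RADIUS

We prove Theorem 1. Below $\mathcal L$, the measured length of any path grows by a fixed factor each time the ruler is shortened. This is the mechanism of Ref. [8]. We show that a path with small returns must turn a fixed fraction of this length into progress along the field. After enough changes of ruler, that progress would exceed the distance between its ends.

### A. Most steps are not flat

Fix $r\ge2$ and cut a path into *$r$-steps*. The first step is the shortest initial segment of diameter at least $r$. The second starts at the next site, and so on. Each step has diameter less than $r+1$.

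A *plate* is the region between two parallel hyperplanes. A path is *flat* at scale $r$ if its diameter lies in $[r,r+1)$ and it is contained in a plate of thickness $\delta r$, of any orientation. Appendix A shows that $\delta\in(0,1/2)$ can be chosen, depending only on $d$ and $\varepsilon$, so that

$$P\bigl(\text{a flat path starts in }Q(z,r)\bigr)\le q:=(4\cdot7^d)^{-2}\tag{11}$$

for all $z$ and all $1/\delta\le r<\mathcal L$.

Fix such an $r$. Attach to each step the point of $r\mathbb Z^d$ nearest to its first site. Given one such point, there are at most $7^d$ choices for the next. Different steps have no common site, so BK applies. For a given first point, the probability that some path has at least half of its first $N$ steps flat is therefore at most

$$(7^d)^N\,2^N\,q^{N/2}=2^{-N}.$$

There are countably many first points. By the Borel–Cantelli lemma, the following holds almost surely:

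(∗) *For every infinite path and all large $N$, fewer than half of the first $N$ $r$-steps are flat.*

### B. Growth of the measured length

For a finite path, let $N_r$ be the number of complete $r$-steps. It is also the largest number of site-disjoint subpaths of diameter at least $r$, because the $k$-th step ends no later than the $k$-th member of any such family. If the ends of the path are at distance $D$, then

$$D\le(r+2)(N_r+1).\tag{12}$$

Put $\lambda=60/\delta^2$, and let $r=\lambda r'$ with $r'\ge\lambda$. In an $r$-step, choose sites $x,x'$ at distance at least $r$. By Eq. (12), the step contains at least $r/(r'+2)-1$ disjoint subpaths of diameter at least $r'$.

If the step is not flat, it has a site $y$ at distance more than $\delta r/2$ from the line $xx'$. Join the three sites by a broken line, in the order in which they are visited. If $y$ is visited second, this line has length at least $r\sqrt{1+\delta^2}$. Otherwise its length is at least $r(1+\delta/2)$, which is larger.

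Apply Eq. (12) to both legs, and discard at most one subpath at their common site. A step that is not flat thus contains at least $r\sqrt{1+\delta^2}/(r'+2)-3$ disjoint subpaths of diameter at least $r'$.

Now sum over the steps, using $(1+\sqrt{1+\delta^2})/2\ge1+\delta^2/5$. If fewer than half of the $r$-steps are flat, then

$$r'N_{r'}\ \ge\ rN_r\Bigl[\frac{1+\delta^2/5}{1+2/\lambda}-\frac3\lambda\Bigr]\ \ge\ \Bigl(1+\frac{\delta^2}{10}\Bigr)\,rN_r.\tag{13}$$

### C. Lower bound on the returns

Choose an integer $k$ with $(1+\delta^2/10)^k>2\lambda$. Let $n\ge1$, put $r_j=\lambda^{j+1}n$, and assume $r_k<\mathcal L$. Almost surely, (∗) holds at all the scales $r_0,\dots,r_k$. Suppose that some infinite path has return at most $n$.

On an $r_0$-step that is not flat, the maximum and the minimum of $h$ differ by more than $\delta r_0\ge5n$. At the first site of the step, $h$ exceeds that minimum by at most $n$. At the first site of the next step, $h$ is below that maximum by at most $n$. Hence $h$ increases by at least $3n$ between these two sites. For a flat step, it decreases by at most $n$.

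By (∗), the ends of a long initial segment are therefore at distance at least $nN_{r_0}-n-1$. Using Eq. (13) $k$ times, and Eq. (12) at the scale $r_k$, we find

$$\frac{(1+\delta^2/10)^k}{\lambda}\,r_kN_{r_k}-n-1\ \le\ (r_k+2)(N_{r_k}+1).\tag{14}$$

As the segment grows, $N_{r_k}\to\infty$. Equation (14) then gives $(1+\delta^2/10)^k\le2\lambda$, a contradiction.

An infinite path with return at most $n$ can thus exist with positive probability only if $\lambda^{k+1}n\ge\mathcal L$. This proves Theorem 1, with $c=\lambda^{-k-1}$. ∎

A path in a slab of thickness $w$ has return at most $w$ along the normal to the slab. The lower bounds of Theorem 2 are therefore all proved.

## IV. RESULTS IN TWO DIMENSIONS

For the two planar lattices, Kesten's length $L_K(p)$ has the following properties [10], uniformly in $p_c<p\le3/4$.

- For $1\le r\le L_K$, closed dual circuits keep $b(r)$ above a positive constant.
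- An $R\times3R$ rectangle is crossed lengthwise with probability at least $1-C\exp(-cR/L_K)$.

The first property gives $L_K\le\mathcal L$ for small $\varepsilon$.

Call $z\in R\mathbb Z^2$ good if all the $R\times3R$ and $3R\times R$ rectangles in $Q(z,4R)$ with corners on the grid are crossed lengthwise. By planarity these crossings form a connected set, and the sets of two successive good points intersect. By the second property, $z$ is bad with probability at most $q_0$ when $R$ is a large enough multiple of $L_K$. Equation (10) gives $\Lambda^+\le C\mathcal L$, which proves Theorem 2 for $d=2$. ∎

We have also shown that $\Lambda$, $\mathcal L$ and $L_K$ are of the same order near $p_c$. On the triangular lattice $L_K=(p-p_c)^{-4/3+o(1)}$ [19]. With $p_n=\inf\{p:\Lambda\le n\}$, it follows that

$$\Lambda=(p-p_c)^{-4/3+o(1)},\qquad p_n-p_c=n^{-3/4+o(1)},\qquad \beta=\tfrac34.\tag{15}$$

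## V. RESULTS IN THREE DIMENSIONS

We now treat the case relevant to the samples of Ref. [4]. We show that a crossing probability close to 1 at a single scale $r$ yields good blocks with $R\le r$. The parameters will be fixed in the following order: a large integer $M$, a small $\eta>0$, and a small $\varepsilon$.

### A. Joining paths

For $x\in\mathbb Z^3$ and integers $t\ge1$ and $s=\sigma t$, define the *core* $S_x=Q(x,t)$ and the cube $Q_x=Q(x,s)$. A *spoke* of $x$ is a fixed lattice path in $Q_x$ from $S_x$ to $\partial Q_x$, open or not.

Appendix B provides an integer $\sigma\ge2$, depending only on $\eta$, such that any two spokes satisfy

$$P(\gamma\not\leftrightarrow\gamma'\text{ in }Q_x)\le\eta.\tag{16}$$

The estimate is proved at $p_c$. Since the spokes are fixed, it holds for every $p\ge p_c$ by monotonicity. This is why no near-critical version of Eqs. (8) and (9) is needed.

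Take all connections inside a finite cube $V\supset Q_x$, and let $Z$ be a set disjoint from $Q_x$. Every lattice path from $Z$ to $S_x$ contains a spoke. Equations (7) and (16) therefore give, for each spoke $\gamma$,

$$P(Z\not\leftrightarrow\gamma)\le P(Z\not\leftrightarrow S_x)+\eta^{1/3}.\tag{17}$$

We insert this bound into Eq. (7) in two ways. If $X$ is also disjoint from $Q_x$, the choice $Y=S_x$ gives

$$P(X\not\leftrightarrow Z)\le P(X\not\leftrightarrow S_x)+\bigl[P(Z\not\leftrightarrow S_x)+\eta^{1/3}\bigr]^{1/3}.\tag{18}$$

If instead $X\subset S_x$, the choice $Y=\partial Q_x$ gives

$$P(X\leftrightarrow\partial Q_x,\ X\not\leftrightarrow Z)\le P(X\leftrightarrow\partial Q_x)\bigl[P(Z\not\leftrightarrow S_x)+\eta^{1/3}\bigr]^{1/3}.\tag{19}$$

### B. Connections between distant cores

This step uses the square-root trick and lattice reflections, as do Refs. [11,15,16].

For $p>p_c$ we have $b(r)\to0$, so $\mathcal L$ is finite. Choose $1\le r\le2\mathcal L$ with $b(r)<\varepsilon$, and put

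$$t=\lfloor r/(4\sigma M)\rfloor,\qquad s=\sigma t,\qquad R=4Ms\le r.$$

Since $p\le3/4$, $b$ is bounded below by a positive constant on $[1,4\sigma M]$. For small $\varepsilon$ we therefore have $t\ge1$, and then $t\ge r/(8\sigma M)$.

Take a cube $Q(x_0,r)$ whose probability of being disconnected from the outside of $Q(x_0,2r)$ is less than $\varepsilon$. Let $\ell$ be an integer with $2s\le\ell\le R$. The sites of $Q(x_0,r)$ are covered by at most $J$ cores centered in that cube. The surface $\partial Q(0,\ell)$ is covered by at most $J$ cores centered on that surface. The number $J$ depends only on $\sigma$ and $M$.

The Harris inequality, applied to the first covering, gives $P(S_0\not\leftrightarrow\partial Q(0,\ell))\le\varepsilon^{1/J}$. Applied to the second, it gives a site $v\in\partial Q(0,\ell)$ with

$$P\bigl(S_0\not\leftrightarrow S_v\text{ in }Q(0,\ell)\bigr)\le\zeta:=\varepsilon^{1/J^2}.\tag{20}$$

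By symmetry we may take $v_1=\ell$. Reflection in the plane $x_1=\ell$ gives the same bound for $S_v$ and $S_{2\ell e_1}$.

Write $g(\zeta)=\zeta+(\zeta+\eta^{1/3})^{1/3}$. By Eq. (18), centered at $v$, the cores $S_0$ and $S_{2\ell e_1}$ are disconnected with probability at most $g(\zeta)$. The same holds along the second axis.

Now fix $z\in R\mathbb Z^2$ and take $V=Q(z,5R)$. Let $x\ne y$ be points of the planar grid $4s\mathbb Z^2$ in the square $z+[0,2R]^2$. They are joined by one or two moves parallel to the axes, and all the cubes used for these moves lie in $V$. Applying Eq. (18) at the corner, if there is one, we get

$$P(S_x\not\leftrightarrow S_y\text{ in }V)\le\zeta':=g(g(\zeta)).\tag{21}$$

### C. Construction of a path with small returns

The connections in Eq. (21) cannot yet be chained, because two paths that reach the same core may belong to different clusters. We therefore replace each core by a subset that is *rarely* reached. By BK, it is much more rarely reached by two clusters. Using many such subsets makes up for their rarity.

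#### C.1. Choice of the probes

Let $\kappa=M^{-2/3}$. For $X\subset S_0$, put $f(X)=P(X\leftrightarrow\partial Q_0)$. This function is subadditive, and $f(S_0)\ge1-\zeta\ge\kappa$ for small $\varepsilon$.

If some single site has $f\ge\kappa$, let $X$ be that site. Otherwise add sites one at a time until $f\ge\kappa$, at which point $f<2\kappa$. We fix this set $X$ and write $f=f(X)$. In both cases $Mf\ge M^{1/3}$.

The *probe* at $x$ is $X_x=x+X$. It is *active* if $X_x\leftrightarrow\partial Q_x$. It is *split* if two distinct clusters of the network restricted to $Q_x$ each meet both $X_x$ and $\partial Q_x$. A single site is never split. In the other case, BK bounds the probability of splitting by $f^2\le4\kappa^2$.

#### C.2. Probability of a good block

To $z\in R\mathbb Z^2$ we attach the $M$ probes at $z+4si\,e_1$, $0\le i<M$. Their cubes are disjoint. We call $z$ good if

(a) at least one of its probes is active;

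(b) none of its probes is split;

(c) for each of its two successors, every active probe of $z$ is joined inside $V$ to some probe of that successor.

Conditions (a) and (b) fail with probabilities at most $e^{-Mf}$ and $4M^{-1/3}$, respectively.

For (c), let $x$ be the center of a probe of $z$, and let $Z$ be the union of the probes $X_y$ of a successor. If $Z\not\leftrightarrow S_x$, then either no $X_y$ is active, or some active $X_y$ is not joined to $S_x$. Equation (19), centered at $y$, and Eq. (21) give

$$P(Z\not\leftrightarrow S_x)\le e^{-Mf}+M(\zeta'+\eta^{1/3})^{1/3}.$$

Now apply Eq. (19) at $x$, and sum over the $M$ probes and the two successors. Since the cube root is subadditive,

$$P(z\text{ bad})\le e^{-Mf}+4M^{-1/3}+2Mf\,e^{-Mf/3}+2M\Bigl[M(\zeta'+\eta^{1/3})^{1/3}+\eta^{1/3}\Bigr]^{1/3}.\tag{22}$$

Because $Mf\ge M^{1/3}$, we can fix $M$ so that the first three terms add up to at most $q_0/2$. The last term is at most $q_0/2$ when $\eta$ and $\zeta$ are below a number that depends only on $M$. We fix such an $\eta$, which determines $\sigma$ and $J$. Finally we take $\varepsilon$ small enough for $\zeta=\varepsilon^{1/J^2}$ to be below that number. None of these choices depends on $p$ or $u$.

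#### C.3. Chaining the blocks

Take an infinite sequence of good points $z_0,z_1,\dots$ as in Sec. II D. By (a) and (c), an open path in $Q(z_0,5R)$ leads from a probe of $z_0$ to a probe $X_y$ of $z_1$. This path comes from outside $Q_y$, so $X_y$ is active. By (c), a second open path leads from $X_y$ to a probe of $z_2$.

The last site of the first path and the first site of the second both belong to $X_y$, and both are joined to $\partial Q_y$ inside $Q_y$. By (b), they are joined to each other inside $Q_y$.

Continuing in this way produces the walk required for Eq. (10). It stays in the slab $|x_3|\le5R$. Since $R\le2\mathcal L$, we obtain

$$\Lambda^+\le20\sqrt3\,\mathcal L,\qquad w\le20\,\mathcal L.\tag{23}$$

This completes the proof of Theorem 2. ∎

### D. The critical exponent $\beta$

By Eq. (6), the exponent of Eq. (2) exists if and only if that of Eq. (1) does, and then $\beta\nu=1$. The Monte Carlo value of $1/\nu$ published by Wang *et al.* [20] gives

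$$\beta=1/\nu=1.1410\pm0.0015.\tag{24}$$

This lies within the interval measured in Ref. [4], with an error bar more than sixty times smaller.

The Ohmic network corresponds to $\rho\simeq\rho_c+1$, so that $p-p_c$ is proportional to $1/\rho_c$. The constants in Eq. (6) do not depend on $p$. In the lattice model, the ratio of the return length to the blob length at the onset of the non-Ohmic regime therefore stays between two positive constants as $T\to0$.

## VI. CONCLUSION

First, near the threshold, every infinite path has returns at least of the order of the correlation radius. This holds in every dimension and for every field direction, and it includes variable-range networks with independent sites.

Second, on the square, triangular and cubic lattices, returns of that order suffice. The near equality of $1/\beta$ and $\nu$ observed in Ref. [4] is an identity in these models. On the cubic lattice, the same length gives the thickness at which a slab begins to percolate. The three-dimensional upper bounds rest on Eqs. (7)–(9).

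Third, the values in Eqs. (15) and (24) lie on opposite sides of 1. Within Eq. (3), the returns should therefore dominate the low field correction in thin films, but not in bulk samples.

We have determined the geometrical exponent that enters Eq. (3), but we have not derived that equation from the hopping kinetics. For continuum networks we have proved only the lower bound. In three dimensions their return length is at most the thickness of a percolating slab normal to the field, so $\beta=1/\nu$ follows under the usual assumption that this thickness scales as $\mathcal L$. Correlations between sites due to the Coulomb interaction are not treated.

## APPENDIX A: RARITY OF FLAT PATHS

We prove Eq. (11). Let $1/\delta\le r<\mathcal L$. Choose an integer $m\ge1$ with $13^d\ln(1/\varepsilon)/m\le1/2$. Fix a plate $\Pi$ of thickness $\omega=2\delta r\ge2$ and unit normal $v$, and put $\ell=4dm\omega$. For small $\delta$ we have $2\ell\le r<\mathcal L$.

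**One plate at scale $\ell$.** Let $E_y$ be the event that a path in $\Pi$ joins $Q(y,\ell)$ to the outside of $Q(y,5\ell)$. For $j=1,\dots,m$, choose a translation that preserves the law and lies within distance $\sqrt d$ of $3d\omega j\,v$. These translations have length at most $\ell$, and they map $\Pi$ to disjoint plates.

The $m$ translates of $E_y$ are therefore independent. Each implies a path from $Q(y,2\ell)$ to the outside of $Q(y,4\ell)$. Hence

$$[1-P(E_y)]^m\ge b(2\ell)\ge\varepsilon,\qquad\text{so that}\qquad P(E_y)\le\frac{\ln(1/\varepsilon)}{m}.\tag{A1}$$

**One plate at scale $r$.** Take a path in $\Pi$ of diameter at least $r$ that starts in $Q(z,r)$. Let $y_1\in\ell\mathbb Z^d$ be nearest to its first site, and follow the path until it leaves $Q(y_1,5\ell)$. Restart at the next site to define $y_2$, and so on.

There are at most $(C/\delta)^d$ choices for $y_1$, and at most $13^d$ for each later point. Each piece, together with the following hop, lies in $Q(y_i,6\ell)$. The number of complete pieces is thus at least

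$$k=\frac{r}{12\sqrt d\,\ell}-1=\frac{1}{96\,d^{3/2}m\,\delta}-1.$$

The pieces realize the events $E_{y_i}$ with no common site. By BK and Eq. (A1), such a path exists with probability at most $(C/\delta)^d\,2^{-k}$.

**All plates.** A flat path starting in $Q(z,r)$ lies within distance $(\sqrt d+2)r$ of $z$. By rounding the normal and the position of its plate, we see that it lies in one of at most $(C/\delta)^d$ fixed plates of thickness $2\delta r$.

The probability in Eq. (11) is therefore at most $(C/\delta)^{2d}\,2^{-k}$, where $C$ depends only on $d$. This tends to zero with $\delta$. ∎

## APPENDIX B: CONNECTION OF TWO SPOKES

We derive Eq. (16) from Eqs. (8) and (9), at $p=p_c$ and for spokes of the origin. The second moment method on marked paths follows Refs. [15,17]. Distances are taken in the maximum norm, and $\pi(0)=1$.

Let $K\ge8K_0+2$ be an integer, with $K_0\ge1$. Let $n$ be a multiple of $K$ with $t\le n/K$ and $Kn\le s$. On the first spoke, mark a site $x_i$ with $|x_i|=i$ for each $n\le i\le2n$. On the second, mark a site $y_j$ with $|y_j|=j$ for each $5n\le j\le6n$.

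Let $\mathcal N$ count the pairs $(x_i,y_j)$ that are joined inside $Q(0,(8K_0+2)n)$. Since $3n\le|x_i-y_j|\le8n$, Eqs. (8) and (9) give

$$\langle\mathcal N\rangle\ge c\,n^2\pi(n)^2.\tag{B1}$$

Both sites of a joined pair have an *arm*, that is, an open path to distance $n$. The arms of the $x_i$ lie in $|x|\le3n$, and those of the $y_j$ lie in $|x|\ge4n$. The two families are therefore independent.

Consider two marks on the same spoke, with indices $i\ne i'$, at distance $D\ge|i-i'|$.

- If $2D<n$, two arms require a connection from each mark to distance $\lfloor D/3\rfloor$, and a crossing from radius $2D$ to radius $n$ around the first mark. These events use disjoint bonds. Their joint probability is $\pi(\lfloor D/3\rfloor)^2\,W(2D,n)\le C\pi(D)\pi(n)$.
- If $2D\ge n$, the probability of two arms is at most $\pi(\lfloor n/6\rfloor)^2\le C\pi(n)^2$.

In both cases, and also for $i=i'$, the probability is at most $C\pi(|i-i'|)\pi(n)$. Since $a<1$, Eq. (8) gives $\sum_{k=0}^n\pi(k)\le Cn\pi(n)$. Summing over the marks of both spokes,

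$$\langle\mathcal N^2\rangle\le C\bigl[n^2\pi(n)^2\bigr]^2.\tag{B2}$$

By the Cauchy–Schwarz inequality, $P(\mathcal N>0)\ge c_1$, where $c_1>0$ does not depend on $n$, $K$ or the spokes.

Using Eq. (8), fix $K$ so large that $W(n/K,n)\le c_1/2$. With probability at least $c_1/2$, the two spokes are then joined inside the shell $n/K<|x|\le Kn$.

Take $\sigma=K^{2m}$ and $n=K^{2k+1}t$ for $k=0,\dots,m-1$. The corresponding $m$ shells are disjoint and lie in $Q_0$. The spokes thus fail to be joined with probability at most $(1-c_1/2)^m$, which is below $\eta$ for large $m$. ∎
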